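\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gD}{\Delta}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\sm}{\smallsetminus}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{qst}[lma]{Question}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmr}[lma]{Remark}
\newtheorem{ntt}[lma]{Notation}
\newtheorem{dsc}[lma]{}

\begin{document}

\title[Stable reconstruction of plane curves]
{Plane curves of large class can be reconstructed from corrupted lists of
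their bitangents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lehavi proved that a smooth plane quartic is determined by its bitangents.
We prove a form of this theorem which tolerates both errors in the data and
singularities of the curve:
\begin{itemize}
\item The sets of bitangents of two distinct smooth plane curves of degree
$d\geq 4$ differ in at least $\varepsilon d^4$ lines, where $\varepsilon>0$ is
an absolute constant. The order $d^4$ is optimal.
\item An irreducible plane curve with {\em arbitrary} singularities, whose class
is at least $400$ times its degree, is determined by its set of bitangents,
even after a fixed proportion of this set is deleted or replaced.
\end{itemize}
We also show that much smaller sets of bitangents determine a curve up to a
short list. The main tool is Bogomolov's inequality, applied to vector bundles
of high rank on a cover of the dual plane.
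\end{abstract}
\maketitle

%
\section{Introduction}\label{Sintro}
%
\begin{dsc}
By Pl\"ucker's formulas, a general plane curve of degree $d$ has
$\frac12d(d-2)(d^2-9)$ bitangents, although it depends on only
$\frac12d(d+3)$ parameters. If these lines remember the curve, one expects
them to do so with much redundancy. This suggests the following:
\end{dsc}
\begin{qst}
Can a plane curve be reconstructed from a list of its bitangents in which a
positive proportion of the entries are missing or wrong?
\end{qst}
\begin{dsc}
Earlier work concerns exact data. Aronhold recovered a quartic from seven
suitably chosen bitangents. Caporaso and Sernesi proved in \cite{CS1} that a
{\em general} quartic is determined by its unordered set of bitangents. They
also treated general nodal quartics there, and general canonical curves in
\cite{CS2}. Lehavi proved in \cite{Le} that {\em any} two smooth complex plane
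quartics with the same bitangents are equal.

For a general curve of degree $d\geq5$ it is observed in \cite{CS1}, 1.2, that
B\'ezout's theorem for the dual curves suffices. This argument needs Pl\"ucker's
number of {\em distinct} bitangents. On a special curve, a line tangent at $m$
points absorbs $\binom m2$ of them, and it may contribute only $2m$ to the
intersection of the two dual curves. Such lines are the main difficulty in
what follows.
\end{dsc}
\begin{ntt}\label{Nmain}
We work over $\BC$. A {\em curve} is a reduced curve $C\subset\BP^2$ which
contains no line. We denote the dual plane by $\Pi$ and the dual curve by
$C^*\subset\Pi$. The {\em class} of $C$ is the degree of $C^*$. A smooth curve
of degree $d$ has class $d(d-1)$.

A branch of $C$ has {\em type} $(\mu,\nu)$ if it has multiplicity $\mu$ and
meets its tangent line with multiplicity $\mu+\nu$. A {\em bitangent} is a line
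which is the tangent line of at least two branches, or of one branch with
$\nu\geq3$ (a hyperflex). Denote the set of bitangents by $B(C)$. It carries
no multiplicities, labels or contact points. For finite sets $T,T'$ put
\[
  \dist(T,T'):=\#(T\sm T')+\#(T'\sm T).
\]
Our main result is:
\end{ntt}
\begin{thm}\label{Tmain}
Let $C,C'$ be curves without a common component, of classes $n,n'$. Let $d$ be
the larger of their degrees. Then
\[
  \dist(B(C),B(C'))\geq\frac{n(n-300d)+n'(n'-300d)}{240}.
\]
\end{thm}
\begin{dsc}
Nothing is assumed about the singularities. A curve of class $n$ has at most
$n^2/2$ bitangents, so the main term has the optimal order. An error term is
necessary (see Remark \ref{Rsharp}).
\end{dsc}
\begin{cor}\label{Cdecode}
Let $C$ be an irreducible curve of class $n$ and of degree at most $n/400$.
Let $T$ be a finite set of lines such that
\[
  \dist(T,B(C))\leq n^2/5000.
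\]
Then $\dist(T,B(C'))>n^2/5000$ for every other irreducible curve $C'$ of degree
at most $n/400$.
\end{cor}
\begin{dsc}
In particular, any $\#B(C)/2500$ errors can be corrected. The corollary applies,
for example, to every irreducible nodal curve of degree $d$ and geometric genus
at least $200d$. For smooth curves we obtain a statement in all degrees:
\end{dsc}
\begin{thm}\label{Tsmooth}
There is an absolute constant $\varepsilon>0$ such that any two distinct smooth
curves $C,C'$, of degrees $d\geq d'\geq4$, satisfy
\[
  \dist(B(C),B(C'))\geq\varepsilon d^4.
\]
For $d>400$ one can take $\varepsilon=1/2500$.
\end{thm}
\begin{dsc}
If one accepts a short list of candidates, far fewer bitangents are needed:
\end{dsc}
\begin{thm}\label{Tlist}
Let $T$ be a set of $N\geq5dn$ bitangents of an irreducible curve of degree $d$
and class $n$. Then fewer than $2n^2/N$ irreducible curves of degree $d$ and
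class $n$ have all the lines of $T$ among their bitangents.
\end{thm}
\begin{dsc}
Thus, for a fixed $\eta>0$ and large $d$, any $\eta d^4$ bitangents of a smooth
curve of degree $d$ leave fewer than $2/\eta$ possibilities for it.

The proofs rest on a family of inequalities, indexed by $k\geq1$, for the
multiplicities of a dual curve (Proposition \ref{Pkey}). Their sources are the
following:
\begin{itemize}
\item The model for $k=1$ is Langer's inequality for line arrangements
(\cite{La}, Proposition 11.3.1). The idea of deriving that inequality from
Bogomolov's inequality for a parabolic bundle is due to Panov (\cite{Pa}; see
also \cite{dBP}). We realize the parabolic weights on a cover, as in \cite{Mi}.
\item For large $k$ the inequalities are analogous to the Szemer\'edi--Trotter
theorem (\cite{ST}; see \cite{To} for the complex plane). Passing to forms of
degree $k$ in order to exploit lines with many points is an idea used by Dvir
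and Gopi \cite{DG} for finite point sets.
\end{itemize}
We prove these inequalities in Section \ref{Sbundle}, and apply them to two
curves and to their union in Section \ref{Spairs}. Section \ref{Ssmall} serves
only to cover the degrees $d\leq400$ in Theorem \ref{Tsmooth}. For two quartics
it quotes Lehavi's theorem, which we do not reprove. The proofs are completed
in Section \ref{Srec}, where we also say what is left open.
\end{dsc}

%
\section{Technical Background}\label{Sback}
%
\begin{ntt}\label{Nm}
Let $C$ be a curve of degree $d$ and class $n$. The curves $C$ and $C^*$ have
the same normalization, and $C^{**}=C$. A branch of type $(\mu,\nu)$ with center
$p$ and tangent $l$ corresponds to a branch of type $(\nu,\mu)$ with center $l$
and tangent $p$ (see \cite{Wa}, Chapter 7).

Denote by $m(l)=m_C(l)$ the multiplicity of $C^*$ at $l$. It is the sum of $\nu$
over the branches with tangent $l$, so $m(l)<d$. A line with $m(l)\geq2$ is
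either a bitangent, or the tangent of exactly one branch, for which $\nu=2$. In
the second case we call it a {\em simple flex line}. Denote the number of simple
flex lines by $\kappa(C)$. For integers $k,m\geq0$ put
\[
  \varphi_k(m):=m\cdot\max(m-k-1,0),\qquad
  \Phi_k(C):=\sum_{l\in\Pi}\varphi_k(m_C(l)).
\]
\end{ntt}
\begin{dsc}
Denote by $\gd$ the delta invariant of a germ, or its sum over the points of a
curve. Recall that $2\gd(C)\leq d(d-1)$. Let $\chi$ be the degree of the
canonical class of the normalization. The adjunction and Riemann--Hurwitz
formulas give
\begin{gather}
  \chi=d(d-3)-2\gd(C)=n(n-3)-2\gd(C^*),\label{Eadj}\\
  n=2d+\chi-\sum(\mu-1),\qquad d=2n+\chi-\sum(\nu-1),\label{ERH}
\end{gather}
where the sums run over all branches. Denote by $m_j\geq2$ the multiplicities of
the infinitely near singular points of $C^*$, the points of $\Pi$ itself
excluded. Then
\begin{equation}\label{Edelta}
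  \Phi_0(C)+\sum_jm_j(m_j-1)=2\gd(C^*)\leq n^2.
\end{equation}
In particular $\#B(C)\leq n^2/2$. The next lemma belongs to the known comparison
between a singularity and its dual (see \cite{Wa}, Chapter 7). We include a
direct proof.
\end{dsc}
\begin{lma}\label{Lnear}
We have $\sum_jm_j(m_j-1)\leq2\gd(C)$.
\end{lma}
\begin{proof}
Fix a flag $p\in l$. Let $G$ be the germ formed by the branches of $C$ with
center $p$ and tangent $l$, and let $G^*$ be the dual germ. Denote their
multiplicities by $\mu_G,\nu_G$. The points infinitely near to $l$ in the
direction $p$ contribute $2\gd(G^*)-\nu_G(\nu_G-1)$ to our sum. The sum of the
$\gd(G)$ over all flags is at most $\gd(C)$. So it suffices to prove
\[
  2\gd(G^*)-\nu_G(\nu_G-1)=2\gd(G)-\mu_G(\mu_G-1).
\]
The delta invariant of a germ is the sum of those of its branches and of their
pairwise intersection numbers. We may therefore treat pairs of branches and
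single branches separately.

Choose affine coordinates with $p=(0,0)$ and $l=\{y=0\}$, and give the line
$y=ax+b$ the coordinates $(a,b)$. Take two branches, possibly equal, with
primitive parametrizations $(x_1(s),y_1(s))$ and $(x_2(t),y_2(t))$. Their duals
are given by $a_i=y_i'/x_i'$ and $b_i=y_i-a_ix_i$. The orders of
$x_i,a_i,y_i,b_i$ are $\mu_i,\nu_i,\mu_i+\nu_i,\mu_i+\nu_i$. Write
$\gD x=x_1(s)-x_2(t)$, and similarly for $y,a,b$. Put
\[
  f:=y_1(s)-a_2(t)x_1(s)-b_2(t)=\gD y-a_2\gD x=\gD b+x_1\gD a.
\]
Then $df=x_1'\,\gD a\,ds-a_2'\,\gD x\,dt$. Hence along any branch of $f=0$, other
than the diagonal in the case of equal branches,
\begin{equation}\label{Eord}
  \ord\gD a+\mu_1\ord s=\ord\gD x+\nu_2\ord t.
\end{equation}
Denote intersection numbers at the origin of the $(s,t)$-plane by
$(\cdot,\cdot)$.

{\em Two distinct branches:} Their intersection number is
$I=(\gD x,\gD y)=(f,\gD x)$. That of the duals is $I^*=(f,\gD a)$. Moreover
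$(f,s)=\mu_2+\nu_2$ and $(f,t)=\mu_1+\nu_1$. Summing \eqref{Eord} over the
branches of $f=0$ gives $I^*-\nu_1\nu_2=I-\mu_1\mu_2$, as required.

{\em One branch:} Here $f=(s-t)^2h$, where $h$ is prime to $s-t$, and
$(h,s)=(h,t)=\mu+\nu-2$. By the classical double point formula,
\[
  2\gd=\Bigl(\frac{\gD x}{s-t},\frac{\gD y}{s-t}\Bigr)
      =\Bigl(\frac{\gD x}{s-t},(s-t)h\Bigr)
      =\mu-1+\Bigl(\frac{\gD x}{s-t},h\Bigr).
\]
In the same way the dual branch has $2\gd^*=\nu-1+(\gD a/(s-t),h)$. Summing
\eqref{Eord} over the branches of $h=0$ gives
\[
  2\gd^*-2\gd=(\nu-\mu)(\mu+\nu-1)=\nu(\nu-1)-\mu(\mu-1).\qedhere
\]
\end{proof}
\begin{cor}\label{Ccount}
Any curve of degree $d$ and class $n$ satisfies
\[
  \Phi_0(C)\geq n(n-3)-d(d-3),\qquad \kappa(C)\leq3n+d^2/2.
\]
If $C$ is smooth then the first inequality is an equality.
\end{cor}
\begin{proof}
The assertions on $\Phi_0$ follow from \eqref{Eadj}, \eqref{Edelta} and Lemma
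\ref{Lnear}. By \eqref{ERH},
\[
  \kappa(C)\leq\sum(\nu-1)=3(n-d)+\sum(\mu-1)\leq3n+\gd(C).\qedhere
\]
\end{proof}
\begin{thm}[Bogomolov \cite{Bo}]\label{TBog}
Let $Y$ be a smooth projective surface, and let $H$ be a nef divisor with
$H^2>0$. If a vector bundle $F$ of rank $\rho$ is slope semistable with respect
to $H$, then
\[
  2\rho\,\ch_2(F)\leq c_1(F)^2\leq(c_1(F)\cdot H)^2/H^2.
\]
\end{thm}
\begin{dsc}
The second inequality is the Hodge index theorem. The first is often stated for
ample $H$. If it fails, then by \cite{HL}, Theorem 7.3.3, there is a subsheaf $W$
of some rank $r$ such that $c_1(W)/r-c_1(F)/\rho$ lies in the open positive cone.
This subsheaf destabilizes $F$ for every $H$ as above.
\end{dsc}
\begin{dsc}\label{Delm}
Let $Z$ be an effective divisor on $Y$. Suppose that a vector bundle $F$ maps
onto a locally free $\cO_Z$-module $Q$ of rank $c$. The kernel $F'$ is a vector
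bundle, and by Riemann--Roch
\[
  c_1(F')=c_1(F)-cZ,\qquad \ch_2(F')=\ch_2(F)-\deg Q+\tfrac c2Z^2.
\]
Here $\deg Q$ is the sum of the degrees of $Q$ on the components of $Z$, counted
with their multiplicities.
\end{dsc}
\begin{thm}[Langer \cite{La}, Theorem 0.3, for the plane]\label{TLan}
Let $\Gamma$ be a reduced plane curve of degree $n$, whose components have
geometric genera $g_i$. Let $\gb$ be a rational number such that
$3/n\leq\gb\leq1$ and the pair $(\BP^2,\gb\Gamma)$ is log canonical. Then
\[
  (\gb n-3)^2\leq3\Bigl(3+\gb\sum_i(2g_i-2)
  +\sum_{P}\bigl(\gb r_P-\gb m_P+\tfrac14\gb^2m_P^2\bigr)\Bigr),
\]
where $P$ runs over the singular points of $\Gamma$, and $m_P,r_P$ are the
multiplicity and the number of branches at $P$.
\end{thm}

%
\section{Representing tangency data with a vector bundle}\label{Sbundle}
%
\begin{dsc}
This section is devoted to the following estimate. The geometric fact behind it
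is that the contact points of a line with $C$, however many there are, impose at
most $k+1$ conditions on forms of degree $k$.
\end{dsc}
\begin{prp}\label{Pkey}
Let $k\geq1$, and let $C$ be a curve of degree $d$ and class $n$. Assume that the
class of each component of $C$ is at least $k+1$ times its degree. Then
\[
  \Phi_k(C)\leq\frac{2n^2}{k+2}+5dn.
\]
\end{prp}
\begin{ntt}
We keep these hypotheses until the proposition is proved. Denote the components
of $C$ by $C_i$, and their degrees and classes by $d_i,n_i$. Put
\[
  V:=H^0(\BP^2,\cO(k)),\qquad\rho:=\dim V=\frac{(k+1)(k+2)}2,\qquad
  \ga:=\frac\rho n.
\]
Let $S$ be the set of singular points of $C^*$. For $l\in S$ put
\[
  c_l:=\min(m(l),k+1),\qquad\gc_l:=\ga\,m(l)/c_l.
\]
\end{ntt}
\begin{lma}\label{Lspan}
Let $L\subset\Pi$ be a general line, and fix $i$. No non-zero element of $V$
vanishes at the contact points of all the $n_i$ tangents of $C_i$ which belong to
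$L$. Moreover $\ga\leq1$, and $\gc_l\leq1$ for all $l\in S$.
\end{lma}
\begin{proof}
Since $(k+1)d_i\leq n_i\leq d_i(d_i-1)$, we have $d_i>k$. So a non-zero element
of $V$ has at most $kd_i<n_i$ zeros on $C_i$. The $n_i$ contact points are
distinct, because $C_i^*\dashrightarrow C_i$ is birational. This proves the first
assertion, which implies $\rho\leq n_i$ and so $\ga\leq1$. Finally, either
$\gc_l=\ga$, or
\[
  \gc_l=\frac{(k+2)m(l)}{2n}\leq\frac{(k+2)d}{2(k+1)d}\leq1.\qedhere
\]
\end{proof}
\begin{ntt}
Blow up the singular points of $C^*$, and those of its successive strict
transforms, until the strict transform is smooth. Denote the resulting surface
by $X$ and the strict transform by $D$. Then $D$ is the normalization of $C$.
Denote by $M$ the pullback of $\cO_{\BP^2}(k)$ to $D$. It has degree $kd$, and
evaluation of forms is a surjection
\[
  \ev:V\otimes\cO_X\ra M.
\]
For $l\in S$ let $E_l\subset X$ be the {\em total} transform of the exceptional
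curve of the blowup of $\Pi$ at $l$. Then $E_l^2=-1$ and $E_l\cdot D=m(l)$. The
divisor $E_l|_D$ consists of the branches of $C$ with tangent $l$, each with its
coefficient $\nu$. By \eqref{Edelta} and Lemma \ref{Lnear},
\begin{equation}\label{ED2}
  \begin{aligned}
  D^2&=n^2-\sum_{l\in S}m(l)^2-\sum_jm_j^2\\
     &\geq-\sum_{l\in S}m(l)-\sum_jm_j\geq-\sum_{l\in S}m(l)-d^2.
  \end{aligned}
\end{equation}
\end{ntt}
\begin{dfn}\label{DF}
Choose a smooth projective surface $Y$ and a generically finite surjective
morphism $\pi:Y\ra X$ such that:
\begin{itemize}
\item The divisors $\ga\pi^*D$ and $\gc_l\pi^*E_l$ are integral.
\item The extension $\BC(Y)/\BC(X)$ is Galois, and its group acts on $Y$.
\end{itemize}
To obtain $Y$, adjoin to $\BC(X)$ suitable roots of the local equations of $D$
and of the $E_l$ on a finite open cover, normalize, and resolve equivariantly.
All intersection numbers and degrees on $Y$ will be divided by $\deg\pi$. Denote
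by $H$ the pullback of a line in $\Pi$, so that $H^2=1$.

Since $\ga\leq1$, the divisor $\ga\pi^*D$ is a subscheme of $\pi^*D$. Define
\[
  F:=\ker\bigl(V\otimes\cO_Y\ra\pi^*M|_{\ga\pi^*D}\bigr).
\]
By \ref{Delm}, this is a vector bundle of rank $\rho$, with
\[
  c_1(F)=-\ga\pi^*D,\qquad\ch_2(F)=-\ga kd+\tfrac12\ga^2D^2.
\]
Its slope with respect to $H$ is $-\ga n/\rho=-1$.
\end{dfn}
\begin{lma}\label{Lstable}
The bundle $F$ is slope semistable with respect to $H$.
\end{lma}
\begin{proof}
Let $W\subset F$ be the maximal destabilizing subsheaf, and let $r$ be its rank.
We must show that $c_1(W)\cdot H\leq-r$. The subsheaf $W$ is saturated and
unique, hence Galois invariant. By Galois descent, its generic fiber comes from a
subspace of $V\otimes\BC(\Pi)$. This subspace defines a saturated subsheaf
$W_0\subset V\otimes\cO_\Pi$. On a general line $L\subset\Pi$ we get a subbundle
\[
  W_0|_L\cong\bigoplus_{j=1}^r\cO_L(-a_j)\subset V\otimes\cO_L,\qquad a_j\geq0.
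\]
Call the component $D_i$ of $D$ over $C_i$ {\em active} if $\ev$ does not vanish
on $W_0$ at the generic point of $D_i$. Away from the preimage of a finite subset
of $\Pi$, the sheaf $W$ is the intersection of $F$ with the pullback of $W_0$. It
equals this pullback along the inactive components. Along an active component
$D_i$, it is the kernel of a surjection from this pullback to a line bundle on
$\ga\pi^*D_i$. Therefore
\[
  c_1(W)\cdot H=-\sum_ja_j-\ga\sum_{D_i\text{ active}}n_i.
\]
If all the components are active, this is at most $-\ga n=-\rho\leq-r$.

Suppose that some $D_i$ is inactive. A summand with $a_j=0$ would be generated by
a non-zero constant section $f\in V$. The form $f$ would vanish at the contact
points of all the tangents of $C_i$ in $L$, contradicting Lemma \ref{Lspan}. So
all the $a_j$ are positive, and again $c_1(W)\cdot H\leq-r$.
\end{proof}
\begin{lma}\label{Lquot}
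For each $l\in S$, the restriction of $F$ to the divisor $\gc_l\pi^*E_l$ has a
locally free quotient $Q_l$ of rank $c_l$ and degree $-\ga\gc_l\,m(l)$.
\end{lma}
\begin{proof}
Consider the forms $f\in V$ such that $\ev(f)$ vanishes on $E_l|_D$. They form a
subspace of codimension at most $m(l)$. The equation of $l$ vanishes to order
$\mu+\nu$ on each branch tangent to $l$. So this subspace contains all the
multiples of that equation, and its codimension is also at most $k+1$. Choose
inside it a subspace $V_l$ of codimension exactly $c_l$ in $V$.

Let $K:=\ker(\ev)$, and let $x$ be a local equation of $E_l$. For $f\in V_l$ the
section $\ev(f)$ is divisible by $x$. Hence there is a local section $u$ of
$V\otimes\cO_X$ such that $f+xu\in K$. Two choices of $u$ differ by a section of
$K$, since $x$ is not a zero divisor on $M$. So the class of $f+xu$ in $K/xK$ is
well defined, and we get a map $V_l\otimes\cO_{E_l}\ra K|_{E_l}$.

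Pull this map back to $Y$, compose it with $\pi^*K\ra F$, and restrict to the
subscheme $Z:=\gc_l\pi^*E_l$ of $\pi^*E_l$. We obtain
\[
  V_l\otimes\cO_Z\ra F|_Z.
\]
Its composition with $F|_Z\ra V\otimes\cO_Z$ is the inclusion, so it is injective
on every fiber. The cokernel $Q_l$ is therefore locally free of rank $c_l$, and
its degree is $c_1(F)\cdot Z=-\ga\gc_l\,m(l)$.
\end{proof}
\begin{proof}[Proof of Proposition \ref{Pkey}]
The sheaves $Q_l$ have disjoint supports. Put
$F':=\ker(F\ra\bigoplus_{l\in S}Q_l)$. By \ref{Delm} we have
$c_1(F')\cdot H=-\rho$, and
\[
  \begin{aligned}
  \ch_2(F')&=\ch_2(F)+\sum_{l\in S}\bigl(\ga\gc_l\,m(l)-\tfrac12c_l\gc_l^2\bigr)\\
  &=-\ga kd+\frac{\ga^2}2\Bigl(D^2+\sum_{l\in S}\frac{m(l)^2}{c_l}\Bigr).
  \end{aligned}
\]
The bundles $F$ and $F'$ agree outside curves of $H$-degree zero. So $F'$ is
semistable by Lemma \ref{Lstable}, and Theorem \ref{TBog} gives
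$\ch_2(F')\leq\rho/2$. As $\ga=\rho/n$, this reads
\[
  D^2+\sum_{l\in S}\frac{m(l)^2}{c_l}\leq\frac{n^2+2kdn}\rho.
\]
Now use \eqref{ED2} and the identity $m(l)^2/c_l-m(l)=\varphi_k(m(l))/(k+1)$.
We get
\[
  \Phi_k(C)\leq\frac{2n^2+4kdn}{k+2}+(k+1)d^2.
\]
Since $(k+1)d\leq n$, the proposition follows.
\end{proof}
\begin{cor}\label{Ckey}
For any curve $C$ of degree $d$ and class $n$, and any $k\geq1$,
\[
  \Phi_k(C)\leq\frac{2n^2}{k+2}+\max(5,2k+2)\,dn.
\]
\end{cor}
\begin{proof}
Let $C'$ be the union of the components which satisfy the hypothesis of
Proposition \ref{Pkey}, and let $C''$ be the union of the others. Either may be
empty. Mark their invariants in the same way, so that $m=m'+m''$ and
$n''\leq(k+1)d''$. The function $\varphi_0-\varphi_k$ is non-decreasing. Hence
\[
  \varphi_k(m)-\varphi_k(m')\leq\varphi_0(m)-\varphi_0(m')
  =2m'm''+\varphi_0(m'').
\]
By B\'ezout's theorem and \eqref{Edelta},
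\[
  \Phi_k(C)-\Phi_k(C')\leq2n'n''+(n'')^2\leq(2k+2)d''n.
\]
It remains to apply Proposition \ref{Pkey} to $C'$.
\end{proof}

%
\section{The configuration of two dual curves}\label{Spairs}
%
\begin{dsc}
In this section $C,C'$ are curves without a common component, of classes $n,n'$,
and $d$ is the larger of their degrees. We write $m=m_C$ and $m'=m_{C'}$. The
dual of $C\cup C'$ has multiplicities $m+m'$. We introduce a quantity to which
the common nodes of the two duals contribute nothing. The inequality for
$C\cup C'$ forces it to be large. The inequalities for $C$ and $C'$ separately
show that it can be large only if many bitangents are not shared.
\end{dsc}
\begin{dfn}\label{Dexcess}
The {\em excess} of $C$ over $C'$ is $e(C,C'):=\sum_{l\in\Pi}e(l)$, where
\[
  e(l):=\begin{cases}
   0 & \text{if }m(l)\leq1,\\
   (m(l)-2)^2 & \text{if }m(l)\geq2\text{ and }m'(l)\geq2,\\
   m(l)^2 & \text{if }m(l)\geq2\text{ and }m'(l)\leq1.
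  \end{cases}
\]
Exchanging the curves defines $e'(l)$ and $e(C',C)$.
\end{dfn}
\begin{lma}\label{Lunion}
The following inequality holds:
\[
  e(C,C')+e(C',C)\geq2\Phi_0(C)+2\Phi_0(C')-\Phi_1(C\cup C').
\]
\end{lma}
\begin{proof}
We check that at each point of $\Pi$
\[
  \varphi_1(m+m')\geq(2\varphi_0(m)-e)+(2\varphi_0(m')-e').
\]
If $m,m'\geq2$, the difference of the two sides is $2(m-2)(m'-2)\geq0$. If
$m\geq2$ and $m'\leq1$, the right hand side is $\varphi_1(m)$, and $\varphi_1$ is
non-decreasing. The opposite case is symmetric. If $m,m'\leq1$, the right hand
side is zero.
\end{proof}
\begin{cor}\label{Clower}
We have
\[
  e(C,C')+e(C',C)\geq\tfrac23(n^2+n'^2)-(10d+6)(n+n')-4d^2.
\]
\end{cor}
\begin{proof}
By Corollary \ref{Ccount} we have $\Phi_0(C)\geq n^2-3n-d^2$, and similarly for
$C'$. The curve $C\cup C'$ has degree at most $2d$. By Corollary \ref{Ckey},
\[
  \begin{aligned}
  \Phi_1(C\cup C')&\leq\tfrac23(n+n')^2+10d(n+n')\\
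                  &\leq\tfrac43(n^2+n'^2)+10d(n+n').
  \end{aligned}
\]
Substitute these estimates in Lemma \ref{Lunion}.
\end{proof}
\begin{prp}\label{Pupper}
We have
\[
  e(C,C')\leq\tfrac{17}{30}n^2+24\,\#(B(C)\sm B(C'))
  +\bigl(\tfrac{25}3d+12\bigr)n+2d^2.
\]
\end{prp}
\begin{proof}
Put
\[
  \psi:=\tfrac13\varphi_1+\tfrac13\varphi_2+\tfrac16\varphi_3+\tfrac13\varphi_4.
\]
Then $\psi(m)=(m-2)^2$ for $m=2,3,4$, and $\psi(m)=\frac76m^2-4m$ for $m\geq5$.
In the latter range
\[
  \psi(m)-(m-2)^2=\tfrac16(m^2-24),\qquad \psi(m)+24-m^2=\tfrac16(m-12)^2.
\]
It follows that for all $m\geq2$
\[
  (m-2)^2\leq\psi(m),\qquad m^2\leq\psi(m)+24.
\]
A line with $m\geq2$ and $m'\leq1$ either belongs to $B(C)\sm B(C')$, or is a
simple flex line of $C$. In the second case $e(l)=4$. Therefore
\[
  e(C,C')\leq\sum_l\psi(m(l))+24\,\#(B(C)\sm B(C'))+4\kappa(C).
\]
By Corollary \ref{Ckey} for $k=1,2,3,4$,
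\[
  \begin{aligned}
  \sum_l\psi(m(l))&\leq\bigl(\tfrac29+\tfrac16+\tfrac1{15}+\tfrac19\bigr)n^2
   +\bigl(\tfrac53+2+\tfrac43+\tfrac{10}3\bigr)dn\\
   &=\tfrac{17}{30}n^2+\tfrac{25}3dn.
  \end{aligned}
\]
Finally, $4\kappa(C)\leq12n+2d^2$ by Corollary \ref{Ccount}.
\end{proof}

%
\section{Smooth curves of small degree}\label{Ssmall}
%
\begin{dsc}
For small $d$ the error terms of Section \ref{Spairs} exceed the main terms. In a
bounded range of degrees, however, Theorem \ref{Tsmooth} asks only that the two
sets of bitangents be different. We deduce this from Theorem \ref{TLan}, which
sharpens the case $k=1$ of Proposition \ref{Pkey}.
\end{dsc}
\begin{lma}\label{LLan}
Let $C,C'$ be distinct smooth curves, of degrees $d\geq d'\geq4$ and classes
$n,n'$. Then
\begin{gather}
  \Phi_1(C)\leq\tfrac23n^2-6d^2+12d,\label{Eone}\\
  e(C,C')+e(C',C)\geq\tfrac23\bigl(n^2+n'^2+(n-n')^2\bigr)-4d(d+d').\label{Etwo}
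\end{gather}
\end{lma}
\begin{proof}
We first show that $(\Pi,\frac2dC^*)$ is log canonical. Blow up a singular point
of $C^*$, of multiplicity $m\leq d-1$. By Lemma \ref{Lnear} the strict transform
$D$ is smooth along the exceptional curve $E$. The crepant boundary is
$\frac2dD+(\frac{2m}d-1)E$, which is at most $\frac2dD+(1-\frac2d)E$. The latter
is a convex combination of two smooth curves, so it is log canonical. The same
holds for $C'$, and by convexity $(\Pi,\frac1d(C^*+C'^*))$ is log canonical too.

Let $\Gamma$ be the dual of a curve of degree $d_0$ and class $n_0$. By
\eqref{ERH} we have $\sum(2g_i-2)+\sum(r_P-m_P)=d_0-2n_0$. So the conclusion of
Theorem \ref{TLan} becomes
\begin{equation}\label{ELan}
  \sum_Pm_P^2\geq\tfrac43n_0^2-4d_0/\gb.
\end{equation}
Note also that $\varphi_1(m)=2\varphi_0(m)-m^2$ for $m\geq2$.

By Corollary \ref{Ccount} we have $\Phi_0(C)=n^2-4n+2d$. Now \eqref{ELan} for
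$C^*$ and $\gb=2/d$ gives \eqref{Eone}. By B\'ezout's theorem,
$\Phi_0(C\cup C')\leq\Phi_0(C)+\Phi_0(C')+2nn'$. So \eqref{ELan} for
$C^*\cup C'^*$ and $\gb=1/d$ gives
\[
  \Phi_1(C\cup C')\leq2\Phi_0(C)+2\Phi_0(C')+4nn'-\tfrac43(n+n')^2+4d(d+d').
\]
Together with Lemma \ref{Lunion}, this is \eqref{Etwo}.
\end{proof}
\begin{ntt}
Let $C$ be smooth, of degree $d\geq4$. Denote by $w(l)$ the sum of $\nu-1$ over
the branches with tangent $l$. The sum of $\nu+1$ over these branches is at most
$d$. Using also \eqref{ERH}, we get
\begin{equation}\label{Ew}
  w\geq\max(0,2m-d),\qquad\kappa(C)=3d(d-2)-\sum_Bw,
\end{equation}
where $\sum_B$ denotes a sum over $B(C)$. Define
\[
  \Psi(C):=\tfrac23n^2-4d^2-\sum_B(m-2)^2-4\kappa(C).
\]
By \eqref{Ew},
\begin{equation}\label{EPsi}
  \Psi(C)=\tfrac23n^2-16d^2+24d-\sum_B\bigl((m-2)^2-4w\bigr).
\end{equation}
\end{ntt}
\begin{lma}\label{LPsi}
If $d=4$ then $\Psi(C)\geq-64$. If $d=5$ then $\Psi(C)\geq-40/3$. If $d\geq6$
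then $\Psi(C)>0$.
\end{lma}
\begin{proof}
For $d\leq5$ a bitangent has $2\leq m\leq4$ and $w\geq\max(0,2m-5)$. Hence
$(m-2)^2\leq4w$, and the first two assertions follow from \eqref{EPsi}.

Let $d\geq6$, and assume that $\Psi(C)\leq0$. Put $u:=m-2$. Then
\[
  \sum_Bu^2\geq\tfrac23n^2-4d^2-4\kappa(C),\qquad
  \sum_B(u^2+2u)=\Phi_1(C).
\]
By \eqref{Eone} we get $\sum_Bu\leq2\kappa(C)-d^2+6d$. By \eqref{Ew} this means
\[
  \sum_B(u+2w)\leq5d^2-6d.
\]
Put $\lambda:=(d-4)/2$. By \eqref{Ew} we have $u-\lambda\leq w/2$, so
$u(u-\lambda)\leq dw$. Equivalently, $u^2-4w\leq\lambda(u+2w)$. Now \eqref{EPsi}
gives
\[
  \begin{aligned}
  \Psi(C)&\geq\tfrac23n^2-16d^2+24d-\lambda(5d^2-6d)\\
         &=\tfrac d6(4d^3-23d^2-14d+72).
  \end{aligned}
\]
The cubic takes the value $24$ at $d=6$ and increases from there on. This
contradicts the assumption.
\end{proof}
\begin{prp}\label{Psmall}
In the setting of Lemma \ref{LLan}, $\dist(B(C),B(C'))\geq1$.
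\end{prp}
\begin{proof}
Assume that $B(C)=B(C')=:B$.

{\em The case $d\geq6$:} By Definition \ref{Dexcess} we have
$e(C,C')\leq\sum_B(m-2)^2+4\kappa(C)$, and similarly for $C'$. So \eqref{Etwo}
gives
\[
  \Psi(C)+\Psi(C')\leq4d'(d-d')-\tfrac23(d-d')^2(d+d'-1)^2.
\]
The right hand side is never positive. It is at most $-140/3$ if $d'=5$, and at
most $-184$ if $d'=4$. Each case contradicts Lemma \ref{LPsi}.

{\em The case $d=5$:} For a smooth curve of degree $4$ or $5$, the inequality in
\eqref{Ew} gives $(m-1)(m-2)\leq2w$ on $B$. The expression $m(m-1)-2w$ vanishes
outside $B$. Hence for such a curve
\[
  \sum_B(2m-2)\geq\sum_{l\in\Pi}\bigl(m(m-1)-2w\bigr).
\]
By Corollary \ref{Ccount} and \eqref{Ew}, the last sum is $56$ in degree $4$ and
$240$ in degree $5$. On $B$ we have $mm'\geq(2m-2)+(2m'-2)$. So B\'ezout's theorem
gives $400\geq480$ if $d'=5$, and $240\geq296$ if $d'=4$. Both are false.

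{\em The case $d=4$:} This is Lehavi's theorem \cite{Le}.
\end{proof}

%
\section{Reconstruction of plane curves from inexact data}\label{Srec}
%
\begin{proof}[Proof of Theorem \ref{Tmain}]
We may assume that $n+n'>300d$, since otherwise the bound is not positive. Apply
Proposition \ref{Pupper} to both $e(C,C')$ and $e(C',C)$, and compare with
Corollary \ref{Clower}. As $\frac23-\frac{17}{30}=\frac1{10}$, we get
\[
  24\,\dist(B(C),B(C'))\geq\tfrac1{10}(n^2+n'^2)
  -\bigl(\tfrac{55}3d+18\bigr)(n+n')-8d^2.
\]
We have $18\leq9d$ and $8d^2\leq d(n+n')$. So the right hand side is at least
$\frac1{10}(n^2+n'^2)-30d(n+n')$, which proves the theorem.
\end{proof}
\begin{proof}[Proof of Corollary \ref{Cdecode}]
In the notation of Theorem \ref{Tmain} we have $d\leq n/400$. Hence
\[
  n(n-300d)\geq\tfrac14n^2,\qquad n'(n'-300d)\geq-(150d)^2\geq-\tfrac9{64}n^2.
\]
Therefore
\begin{equation}\label{Efar}
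  \dist(B(C),B(C'))\geq\frac{7n^2}{64\cdot240}>\frac{n^2}{2200}.
\end{equation}
The assertion follows from the triangle inequality.
\end{proof}
\begin{proof}[Proof of Theorem \ref{Tsmooth}]
If $d>400$, then $n=d(d-1)\geq400d$. So \eqref{Efar} holds, and
$n^2/2200>d^4/2500$. If $d\leq400$, Proposition \ref{Psmall} gives the assertion
with $\varepsilon=400^{-4}$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{Tlist}]
Put $r:=\lfloor2n^2/N\rfloor$. Since $5dn\leq N\leq n^2/2$, we have $r\geq4$ and
$rd\leq n$. Assume that $r$ distinct irreducible curves of degree $d$ and class
$n$ have all the lines of $T$ as bitangents. Their union has degree $rd$ and
class $rn$, and it satisfies the hypothesis of Proposition \ref{Pkey} for
$k=r-1$. Its dual has multiplicity at least $2r$ at each point of $T$. As
$\varphi_{r-1}(2r)=2r^2$, we get
\[
  2r^2N\leq\frac{2r^2n^2}{r+1}+5r^2dn\leq\frac{2r^2n^2}{r+1}+r^2N.
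\]
Thus $r+1\leq2n^2/N$, contradicting the definition of $r$.
\end{proof}
\begin{rmr}\label{Rsharp}
Some lower bound on the ratio of the class to the degree is needed. The curves
$y^{d-1}z=tx^d$, for $t\neq0$, are irreducible of degree $d$ and class $d$. They
are permuted transitively by the diagonal torus, and their duals are singular
only at fixed points of this torus. So they all have the same bitangents. In
particular, the number $300$ in Theorem \ref{Tmain} cannot be replaced by a
number smaller than $1$. We do not claim that any of our numerical constants is
optimal.
\end{rmr}
\begin{rmr}\label{Ropen}
Our results are uniqueness statements, and give no formula for the curve. Also,
Theorem \ref{Tsmooth} bounds a symmetric difference. We do not prove that
$B(C)\sm B(C')$ alone is large for any two distinct smooth curves of the same
large degree. Theorem \ref{Tlist} shows only that boundedly many smooth curves of
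degree $d$ share a given set of $\eta d^4$ bitangents. It would be interesting
to know whether two such curves always have only $o(d^4)$ common bitangents.
\end{rmr}

\end{document}
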